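\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\PA}{\mathcal P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{A Feit--Higman Theorem for Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite depth subfactor of index greater than $4$, whose principal graph has $s$ vertices beyond the initial arm, has supertransitivity less than $600s^2$. The bound depends neither on the index nor on the edge multiplicities. We prove a similar bound in terms of the number of eigenvalues, which applies to graphs with arbitrarily many vertices.
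\end{abstract}

\section{Introduction}

The principal graph of an irreducible subfactor leaves its base vertex along a path, the initial arm, and the length of this path is the supertransitivity. Below index $4$ every length occurs. In \cite{J2} Jones asked whether a subfactor planar algebra of index greater than $4$, other than Temperley--Lieb, can have arbitrarily high supertransitivity. The largest known value is $7$, attained by the extended Haagerup subfactor \cite{BMPS}, and nothing larger occurs up to index $5\frac14$ \cite{AMP}.

Two kinds of obstruction have been brought to bear on the question. The local ones, which begin with the quadratic tangles of \cite{J2} (see also \cite{P}), are valid at every index. They relate dimensions near the branch point to rotational eigenvalues, but in general they leave the length of the arm free. The arithmetic ones do limit the length, but they treat one graph at a time. Asaeda and Yasuda \cite{AY} used the fact that the index is a cyclotomic integer to rule out the long members of the Haagerup family. Calegari, Morrison and Snyder \cite{CMS} showed that attaching arms to any fixed graph produces only finitely many principal graphs of norm greater than $2$, and Calegari and Guo \cite{CG} extended this to several arms. These bounds depend on the fixed graph, and in particular on its norm. This is inherent in the method, which needs the mean square of the Galois conjugates of the index to be small.

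In this paper we obtain bounds from which the index is absent. Suppose that a finite depth subfactor of index greater than $4$ is $(n-1)$-supertransitive, so that its principal graph begins with a path on $n$ vertices. If there are $s$ further vertices, joined by any number of edges, we show that
$$n<600\,s^2 .$$
If the graph has at most $n+t$ distinct eigenvalues, however many vertices it has, we show that
$$n<600\,t^3 .$$
These are Theorems \ref{vertices} and \ref{excess}. The second applies, for example, to spoke graphs with arbitrarily many legs. It gives one absolute bound for the length of the legs when they are all equal, as they are for Izumi's $3^G$ subfactors \cite{I}.

The model for such statements is the theorem of Feit and Higman \cite{FH} that thick finite generalised polygons have bounded girth, whatever their valency. As in that theorem and in the theory of Moore graphs \cite{BI}, we start from the observation that the spectral weight of an eigenvalue is a rational function of the eigenvalue, of degree independent of $n$. For a polygon the weights are rational numbers, so the eigenvalues have small degree. For a subfactor the weights are irrational. Our substitute for rationality is Ostrik's theorem \cite{O1} that the conjugates of a formal codegree differ by units. This has been used to exclude individual graphs \cite{PT}. Here we combine it with a $p$-adic Wronskian estimate to bound the norm of the reciprocal weight, with no reference to the size of the entries of the adjacency matrix. That estimate is the main step, and it is in section \ref{valuations}.

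We do not settle Jones's question. Nothing is proved here about infinite depth, or about sequences of graphs in which $s$ and $t$ grow fast enough with $n$. What we show is that in finite depth such growth is necessary, and cannot be avoided by letting the index tend to infinity.

Section \ref{pas} collects the known facts that we use and section \ref{superexcess} defines the excess. Section \ref{weights} concerns measures on the real line and makes no mention of subfactors. The theorems are deduced in section \ref{subfactors}. All logarithms are natural.

\section{Planar algebras.}\label{pas}

\subsection{Subfactor planar algebras of finite depth.}\label{facts}

Let $\PA=(P_k)$ be a subfactor planar algebra of finite depth with parameter $\delta$, so that the index is $\delta^2$. Let $(\Gamma,*)$ be its principal graph and $\Delta$ the adjacency matrix of $\Gamma$. We need the following facts. For (i) see \cite{J1,JMS}.

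\begin{description}
\item{(i)} $\Gamma$ is finite, connected and bipartite, $\|\Delta\|=\delta$, and $\dim P_k$ is the number of loops of length $2k$ at $*$. The even vertices are the simple objects of a unitary fusion category $\mathcal C$ with unit object $*$. On the even vertices $\Delta^2$ is multiplication by a self-dual object $Y$ of $\mathcal C$, and the dimensions of the simple objects form its Perron--Frobenius eigenvector.

\item{(ii)} The complexified fusion ring of $\mathcal C$ is semisimple. If $\tau(a)$ denotes the coefficient of the unit in $a$, then
$$\tau(a)=\sum_E \frac{\mathrm{Tr}(a,E)}{f_E},$$
where $E$ runs over the irreducible representations. The numbers $f_E$ are the \emph{formal codegrees} \cite[Lemma 2.3]{O1}.

\item{(iii)} Each $f_E$ is a \emph{$d$-number}: it is an algebraic integer, and $\sigma(f_E)/f_E$ is a unit for all $\sigma\in\Gal(\overline\QQ/\QQ)$ \cite[Theorem 1.2]{O1}.

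\item{(iv)} Each $f_E$ lies in the field generated by the dimensions of the objects of $\mathcal C$ \cite[Corollary 2.15]{O2}.

\item{(v)} If $\dim E=1$, the objects of $\mathcal C$ act on $E$ by cyclotomic integers \cite[Corollary 8.53]{ENO}.
\end{description}

\subsection{The spectral measure.}

Let $\mu$ be the spectral measure of $\Delta$ at $*$. It is a finitely supported probability measure, symmetric about $0$, and $\int\lambda^{2k}\,d\mu=\dim P_k$. We call the points in the support of such a measure its \emph{atoms}, and their masses its \emph{weights}.

\begin{lemma}\label{arith}
{\rm (a)} Every weight of $\mu$ lies in $\QQ(\delta^2)$.

{\rm (b)} If $\lambda\neq0$ is a simple eigenvalue of $\Delta$, then $\lambda^2$ is a cyclotomic integer and $\mu\{\lambda\}=1/(2f)$ for a $d$-number $f$. In particular this holds for $\lambda=\delta$.
\end{lemma}

\begin{proof}
Let $n_E$ be the multiplicity of $\lambda^2$ as an eigenvalue of $Y$ on $E$. Applying (ii) to a spectral projection of $Y$ gives
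$$\mu\{\lambda,-\lambda\}=\sum_E \frac{n_E}{f_E}.$$
The dimensions form an eigenvector of an integer matrix for the simple eigenvalue $\delta^2$, with one entry equal to $1$. So they lie in $\QQ(\delta^2)$, and (a) follows from (iv).

If $\lambda\ne0$, its multiplicity for $\Delta$ is the multiplicity of $\lambda^2$ for $Y$ in the regular representation, which is $\sum_E n_E\dim E$. When this is $1$, only one $E$ contributes, and it has $n_E=\dim E=1$. Now (b) follows from (iii) and (v).
\end{proof}

\section{Supertransitivity and excess.}\label{superexcess}

From now on $\delta>2$.

\subsection{Supertransitivity.}

Following \cite{J2}, $\PA$ is \emph{$(n-1)$-supertransitive} if $P_{n-1}$ is spanned by Temperley--Lieb diagrams. Equivalently, the vertices of $\Gamma$ at distance at most $n-1$ from $*$ form a simple path on $n$ vertices, starting at $*$. The moments of $\mu$ of degree at most $2n-1$ are then those of the semicircle law
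$$d\mu_\infty=\frac1{2\pi}\sqrt{4-\lambda^2}\,d\lambda\qquad\text{on }[-2,2].$$
The orthonormal polynomials for $\mu_\infty$ are the monic integer polynomials $U_j$ given by
$$U_j(\zeta+\zeta^{-1})=\frac{\zeta^{j+1}-\zeta^{-j-1}}{\zeta-\zeta^{-1}} .$$

\subsection{Excess.}

\begin{definition}
A \emph{measure of order $n$} is a symmetric, finitely supported probability measure $\nu$ on $\mathbb R$ such that
\begin{description}
\item{(i)} its moments are rational and its atoms are algebraic integers,
\item{(ii)} its moments of degree at most $2n-1$ are those of $\mu_\infty$,
\item{(iii)} it has an atom greater than $2$.
\end{description}
If $\nu$ has $n+t$ atoms, we call $t$ its \emph{excess}. The excess of an $(n-1)$-supertransitive planar algebra is the excess of $\mu$ as a measure of order $n$.
\end{definition}

We always have $t\ge1$. Indeed, if there were $m\le n$ atoms, the monic polynomial of degree $m$ vanishing on them would be orthogonal for $\mu_\infty$ to all polynomials of smaller degree. It would then be $U_m$, whose zeros lie in $(-2,2)$.

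By (i), the rational function $\int(\xi-\lambda)^{-1}d\nu(\lambda)$ lies in $\QQ(\xi)$. Hence $\Gal(\overline\QQ/\QQ)$ permutes the atoms, and
\begin{equation}\label{galois}
\nu\{\sigma(\lambda)\}=\sigma(\nu\{\lambda\}).
\end{equation}

\begin{definition}
An atom $\lambda$ is \emph{torsion} if $\lambda=2\cos r\pi$ with $r\in\QQ$. It is \emph{arithmetic} if $\lambda^2$ is a cyclotomic integer and $\sigma(\nu\{\lambda\})/\nu\{\lambda\}$ is a unit for every $\sigma\in\Gal(\overline\QQ/\QQ)$.
\end{definition}

By Lemma \ref{arith}, every nonzero simple eigenvalue of $\Delta$ is an arithmetic atom of $\mu$.

\subsection{Examples.}

\begin{example}
If $\Gamma$ has $s$ vertices at distance at least $n$ from $*$, then $t\le s$. The dual principal graphs of the Haagerup and extended Haagerup subfactors have $s=4$, with $n=4$ and $n=8$ respectively.
\end{example}

\begin{example}\label{depthn}
Suppose that $\Gamma$ ends at distance $n$, where there are vertices $v_1,\dots,v_k$ joined to the end of the arm by $m_1,\dots,m_k$ edges. The vertices of the arm and the vector $\sum m_iv_i$ span a $\Delta$-invariant subspace. So $t=1$, whatever $k$ and the $m_i$ may be. For $n=2$ these are the graphs of the irreducible depth two subfactors, whose indices are unbounded.
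\end{example}

\begin{example}\label{regular}
Call $\Gamma$ \emph{depth-regular} if the number of edges leading from a vertex towards $*$, and the number leading away from $*$, depend only on the distance of the vertex from $*$. The functions of the distance then form a $\Delta$-invariant subspace. If $\Gamma$ ends at distance $n-1+j$, it follows that $t\le j$.
\end{example}

\section{Weight formulae.}\label{weights}

\subsection{Setup for this section.}

Let $\nu$ be a measure of order $n$ and excess $t\le n$, and put $m=n+t$. Let $L$ be the monic polynomial of degree $m$ whose zeros are the atoms. It has integer coefficients and the parity of $m$. If $j<n-t$ then $LU_j$ has degree at most $2n-1$, so
\begin{equation}\label{orth}
\int LU_j\,d\mu_\infty=\int LU_j\,d\nu=0 .
\end{equation}
Therefore
$$L=\sum_{i=0}^{t}c_i\,U_{m-2i},\qquad c_i\in\ZZ,\quad c_0=1 .$$
Define integer polynomials
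\begin{align*}
A(z)&=\sum_{i=0}^t c_iz^i, & H(z)&=z^{n+1}B(z)-A(z),\\
B(z)&=\sum_{i=0}^t c_iz^{t-i}, & G(z)&=(n+1)AB+z(AB'-A'B).
\end{align*}
Since $H$ is monic with constant term $-1$, its zeros are units. We have $\deg G\le 2t$, and direct differentiation gives
\begin{equation}\label{wronskian}
z(H'A-HA')=z^{n+1}G .
\end{equation}
Since $A(0)=1$, we can expand $B/A=\sum_{j\ge0}b_jz^j$ in $\ZZ[[z]]$. Then
\begin{equation}\label{series}
\frac{G}{A^2}=\sum_{j\ge0}(n+1+j)\,b_j\,z^j ,
\end{equation}
and in particular $G\neq0$.

We have no control over the size of the $c_i$, which in the applications grow with the index. None of the estimates below involves it.

\subsection{The weights.}

\begin{proposition}\label{formula}
Let $\lambda\ne\pm2$ be an atom and let $z$ be a solution of $z+2+z^{-1}=\lambda^2$. Then $H(z)=0$, $A(z)B(z)\ne0$, and
$$\frac1{\nu\{\lambda\}}=-\frac{2z\,G(z)}{(z-1)^2A(z)B(z)} .$$
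\end{proposition}

\begin{proof}
Consider the polynomial
$$L_1(\xi)=\int\frac{L(\xi)-L(\eta)}{\xi-\eta}\,d\nu(\eta).$$
At $\xi=\lambda$ the integrand vanishes at all atoms other than $\lambda$, so $L_1(\lambda)=\nu\{\lambda\}L'(\lambda)\ne0$. The integrand has degree $m-1\le 2n-1$ in $\eta$, so we may replace $\nu$ by $\mu_\infty$. For $\mu_\infty$ this operation sends $U_j$ to $U_{j-1}$, by the three term recurrence. Thus $L_1=\sum c_iU_{m-2i-1}$.

With $\xi=\zeta+\zeta^{-1}$ and $z=\zeta^2$, the definition of the $U_j$ now gives
\begin{align*}
\zeta^{m+1}(\zeta-\zeta^{-1})L(\xi)&=H(z),\\
\zeta^{m+1}(\zeta-\zeta^{-1})L_1(\xi)&=\zeta^{-1}z^{n+1}B(z)-\zeta A(z).
\end{align*}
Choose the square root $\zeta$ of the given $z$ for which $\xi=\lambda$. The first identity gives $H(z)=0$. The second then gives $\zeta^{m+1}L_1(\lambda)=-A(z)$, so $A(z)\ne0$, and hence $B(z)\neq0$. Applying $\zeta\,d/d\zeta$ to the first identity gives
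$$\zeta^{m+1}\frac{(z-1)^2}{z}L'(\lambda)=2zH'(z).$$
By \eqref{wronskian}, $zH'(z)=z^{n+1}G(z)/A(z)=G(z)/B(z)$. Substituting in $1/\nu\{\lambda\}=L'(\lambda)/L_1(\lambda)$ gives the formula.
\end{proof}

\subsection{Large atoms and torsion atoms.}

\begin{lemma}\label{large}
At most $t$ atoms are greater than $2$. The square of every non-torsion atom is conjugate to the square of one of them.
\end{lemma}

\begin{proof}
By \eqref{orth}, $L$ changes sign at least $n-t$ times in $(-2,2)$. So at most $2t$ atoms lie outside this interval, and half of these are positive. By Kronecker's theorem a non-torsion atom has a conjugate outside $[-2,2]$. That conjugate is an atom, and so is its absolute value.
\end{proof}

Polynomials of the shape of $H$ go back to Salem; see \cite{MS} for their role in the spectra of graphs with long arms. To count their cyclotomic zeros we use the following theorem of Beukers and Smyth \cite{BS}. Let $f(x,y)$ be a Laurent polynomial whose Newton polygon has area $V$, and suppose that $f$ has no factor $x^iy^j-\omega$ with $(i,j)\neq(0,0)$ and $\omega$ a root of unity. Then $f$ has at most $22V$ zeros whose coordinates are both roots of unity.

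\begin{lemma}\label{torsion}
There are at most $22t+2$ torsion atoms.
\end{lemma}

\begin{proof}
Write $A/B=A_0/B_0$ in lowest terms and put $f=yB_0(x)-A_0(x)$. This polynomial is irreducible and its Newton polygon lies in $[0,t]\times[0,1]$. If it had a factor of the excluded kind, we would have $A/B=\omega x^{j}$ with $\omega$ a root of unity, and $j\le0$ because $A(0)\ne0$. But by Proposition \ref{formula} an atom greater than $2$ gives a number $z>1$ with $z^{n+1}=A(z)/B(z)$, so this is impossible.

The torsion atoms other than $\pm2$ give an equal number of distinct roots of unity $z$, namely two for each pair $\pm\lambda\neq0$, and $z=-1$ for $\lambda=0$. For each of them $f(z,z^{n+1})=0$. So there are at most $22t$ of them.
\end{proof}

\subsection{Valuations.}\label{valuations}

Let $c>0$ be the greatest common divisor of the coefficients of $G$.

\begin{lemma}\label{content}
$c\le(n+t+1)^{t+1}$.
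\end{lemma}

\begin{proof}
By \eqref{series}, $c$ divides $(n+1+j)b_j$ for every $j$. The coefficient of $z^t$ in $B=A\sum b_jz^j$ is $1$, so $b_0,\dots,b_t$ have no common factor. Hence each prime power dividing $c$ divides one of $n+1,\dots,n+t+1$, and $c$ divides their product.
\end{proof}

The next lemma says that $G$ cannot be $p$-adically small at many zeros of $H$. If it were, those zeros would cluster around the few zeros of $G$, and the Wronskian identity \eqref{wronskian} does not allow this. When $p\nmid c$ this is the argument of the Mason--Stothers theorem, carried out modulo $p$.

\begin{lemma}\label{padic}
Let $v$ be a valuation on $\overline\QQ$ extending the $p$-adic valuation, and let $\Omega$ be a set of at least $6t$ distinct zeros of $H$. Then there is an $a\in\Omega$ with
$$v(G(a))\le 2v(c).$$
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_g$ be the zeros of $G$ with $v\ge0$, listed with multiplicity. Then $g\le2t$, so $|\Omega|\ge3g$.

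We first choose $a$. For each $\rho\ge0$, the relation $v(x-y)\ge\rho$ is an equivalence relation on the finite set $\Omega\cup\{\gamma_1,\dots,\gamma_g\}$. There is a single class for $\rho=0$. As $\rho$ increases the partition is refined finitely many times, until the classes are points. Call a class \emph{heavy} if it meets $\Omega$ and the number of its points in $\Omega$ is at least three times the number of indices $i$ with $\gamma_i$ in the class. The class for $\rho=0$ is heavy. When a heavy class splits, at least one of the pieces is heavy, as one sees by adding the counts over the pieces which meet $\Omega$. So there is a nested chain of heavy classes ending in a point $a\in\Omega$. If we put
$$N(\rho)=\#\{z\in\Omega: v(a-z)\ge\rho\},\qquad g(\rho)=\#\{i: v(a-\gamma_i)\ge\rho\},$$
then $N(\rho)\ge3g(\rho)$ for all $\rho\ge0$. In particular $a$ is not one of the $\gamma_i$.

For $R\ge0$ and a polynomial $F=\sum f_i(x-a)^i$, put
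$$v_R(F)=\min_i\,\big(v(f_i)+iR\big).$$
By Gauss's lemma $v_R$ is a valuation. It is nonnegative on $\ZZ[x]$, and
$$v_R(F')\ge v_R(F)-R,\qquad v_R(x-\gamma)=\min(R,v(a-\gamma)).$$
Since $a$ is a unit, $v_R(x)=0$. So \eqref{wronskian} gives
\begin{equation}\label{ineq}
v_R(G)\ \ge\ v_R(H)-R .
\end{equation}
Now factor $H$ and $G$. As $H$ is monic with integral zeros,
$$v_R(H)\ \ge\ \sum_{z\in\Omega}\min(R,v(a-z))=\int_0^RN(\rho)\,d\rho .$$
The leading coefficient of $G$ and its zeros of negative valuation together contribute the same constant to every $v_R(G)$ and to $v(G(a))$. This constant is $v_0(G)=v(c)$. Hence
$$v_R(G)=v(c)+\int_0^Rg(\rho)\,d\rho,\qquad v(G(a))=v(c)+S,$$
where $S=\sum_i v(a-\gamma_i)$.

Take $R=\max_iv(a-\gamma_i)$, or $R=0$ if $g=0$. Then $\int_0^Rg(\rho)\,d\rho=S\ge R$, and \eqref{ineq} yields
$$v(c)+S\ \ge\ 3S-R\ \ge\ 2S .$$
So $S\le v(c)$, as required.
\end{proof}

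\subsection{Heights.}

For $x\ge0$ define $Z(x)\ge1$ as follows. If $x\le 4$ then $Z(x)=1$. If $x>4$ then $Z(x)$ is the larger solution of $z+2+z^{-1}=x$. If $x$ is an algebraic integer all of whose conjugates $x'$ are real and nonnegative, put
$$M(x)=\prod_{x'}Z(x').$$
The following estimate is obtained by the method of Amoroso and Dvornicich \cite{AD}.

\begin{lemma}\label{height}
If moreover $x>4$ and $x$ is a cyclotomic integer of degree $h$, then $\log M(x)\ge h/22$.
\end{lemma}

\begin{proof}
We may replace $x$ by its largest conjugate. Put $\beta=x-2$, and let $T$ be the integer polynomial with $T(z+z^{-1})=z^{11}+z^{-11}$. It is congruent to the eleventh power modulo $11$. It maps $[-2,2]$ to itself, is strictly increasing on $[2,\infty)$, and satisfies $T(\beta)>\beta$. Let $k$ be minimal such that $\beta\in\ZZ[\omega]$ for a primitive $k$th root of unity $\omega$. We construct a nonzero element $\gamma\in11\,\ZZ[\omega]$.

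If $11\nmid k$, let $\sigma(\omega)=\omega^{11}$ and put $\gamma=T(\beta)-\sigma(\beta)$. This is divisible by $11$, and it is nonzero because $T(\beta)>\beta\ge\sigma(\beta)$.

If $11\mid k$, the minimality of $k$ gives an automorphism $\sigma$ of $\QQ(\omega)$ which fixes $\omega^{11}$ and moves $\beta$. Put $\gamma=T(\beta)-T(\sigma(\beta))$. Modulo $11$, $T(\beta)$ is congruent to an element of $\ZZ[\omega^{11}]$, so $\gamma$ is divisible by $11$. It is nonzero because $-2\le\sigma(\beta)<\beta$ and $\beta>2$.

In both cases $\gamma$ lies in the Galois field $\QQ(x)$. For each automorphism $\phi$ of that field,
$$|\phi(\gamma)|\ \le\ 2Z(\phi x)^{11}+2Z(\phi\sigma x)^{11}\ \le\ 4\,Z(\phi x)^{11}Z(\phi\sigma x)^{11}.$$
Taking the product over $\phi$ gives $11^h\le4^hM(x)^{22}$. The result follows since $11/4>e$.
\end{proof}

\subsection{The degree of an arithmetic atom.}

\begin{proposition}\label{degree}
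Suppose that $n\ge600t^2$. If $\lambda>2$ is an arithmetic atom, then $\lambda^2$ has degree less than $3t$ over $\QQ$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_h$ be the conjugates of $\lambda^2$ and suppose that $h\ge3t$. The numbers $\pm\sqrt{x_i}$ are atoms, different from $0$ and $\pm 2$. Write $w_i$ for their common weight. By \eqref{galois} the product
$$W=\prod_{i=1}^h\frac1{2w_i}$$
is a positive rational number.

Fix a prime $p$ and a valuation $v$ above it. The $2h\ge6t$ solutions of the equations $z+2+z^{-1}=x_i$ are distinct zeros of $H$. By Lemma \ref{padic} one of them, say $a$, has $v(G(a))\le v(c^2)$. Since $a$ is a unit and $(a-1)^2A(a)B(a)$ is an algebraic integer, Proposition \ref{formula} gives
$$v\Big(\frac1{2w_i}\Big)\le v(c^2)$$
for the corresponding $i$. As $\lambda$ is arithmetic, the left hand side is the same for all $i$. Thus $v(W)\le v(c^{2h})$. This holds for every $p$, so $c^{2h}/W$ is a positive integer and
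$$W\le c^{2h}.$$

On the other hand $2w_i\le1$, and
$$2w_i\,U_{n-1}(\sqrt{x_i})^2\le\int U_{n-1}^2\,d\nu=1 .$$
If $x_i>4$ then $U_{n-1}(\sqrt{x_i})^2\ge Z(x_i)^{n-1}$. So $1/(2w_i)\ge Z(x_i)^{n-1}$ for every $i$, and
$$W\ge M(\lambda^2)^{n-1}.$$
Comparing the two bounds by means of Lemmas \ref{content} and \ref{height}, we find
$$n\le 1+44(t+1)\log(n+t+1).$$
For $n=600t^2$ we have $\log(n+t+1)\le\log(602t^2)\le 6.41\,t$, so the right hand side is at most $1+565t^2<n$. Its derivative with respect to $n$ is less than $1$ from that point on. So the inequality fails for all $n\ge600t^2$, which is a contradiction.
\end{proof}

\section{Applications to subfactors.}\label{subfactors}

\subsection{Few vertices.}

\begin{theorem}\label{vertices}
Let $\PA$ be an $(n-1)$-supertransitive subfactor planar algebra of finite depth and index greater than $4$. If its principal graph has $s$ vertices at distance at least $n$ from $*$, then
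$$n<600\,s^2 .$$
\end{theorem}

\begin{proof}
Suppose that $n\ge600s^2$. The excess satisfies $1\le t\le s$, so the results of section \ref{weights} apply to $\mu$. We count its $n+t$ atoms.

If $\lambda$ is a multiple eigenvalue of $\Delta$, it has an eigenvector which vanishes at $*$. The eigenvalue equation then forces this vector to vanish at all $n$ vertices of the arm. So $\lambda$ is an eigenvalue of the subgraph on the other $s$ vertices. This accounts for at most $s$ atoms.

By Lemma \ref{torsion} at most $22t+2$ atoms are torsion.

Any remaining atom $\lambda$ is a simple eigenvalue. By Lemma \ref{large}, $\lambda^2$ is conjugate to $\lambda_0^2$ for one of at most $t$ atoms $\lambda_0>2$. Multiplicities are preserved by Galois conjugation and by change of sign, so $\lambda_0$ is simple too, and hence arithmetic by Lemma \ref{arith}. By Proposition \ref{degree}, $\lambda_0^2$ has at most $3t-1$ conjugates. So at most $2t(3t-1)$ atoms remain.

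Altogether
$$n+t\le s+(22t+2)+2t(3t-1),$$
which gives $n\le28s^2$, a contradiction.
\end{proof}

\subsection{Small excess.}

When the number of vertices is not restricted, we can no longer count on most eigenvalues being simple. In its place we use the simplicity of $\delta$ together with Lemma \ref{arith}(a).

\begin{proposition}\label{measures}
Let $\nu$ be a measure of order $n$ and excess $t$ with an arithmetic atom $\delta>2$. Suppose that the weight of every non-torsion atom lies in $K=\QQ(\delta^2)$. Then $n<600t^3$.
\end{proposition}

\begin{proof}
Suppose that $n\ge600t^3$. By Proposition \ref{degree}, $[K:\QQ]\le3t-1$.

Let $\lambda>2$ be an atom and put $\kappa=1/\nu\{\lambda\}\in K$. By \eqref{galois}, each conjugate $x$ of $\lambda^2$ over $K$ is the square of an atom of weight $1/\kappa$. By Proposition \ref{formula}, both solutions of $z+2+z^{-1}=x$ are zeros of
$$2zG+\kappa(z-1)^2AB .$$
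This polynomial has degree at most $2t+2$. It is not zero: by \eqref{series}, if $b_j$ is the first nonzero coefficient of $B/A$, its term of lowest degree is $\kappa b_jz^j$. So $\lambda^2$ has at most $t+1$ conjugates over $K$, and at most $(t+1)(3t-1)$ over $\QQ$.

Lemmas \ref{large} and \ref{torsion} now give
$$n+t\le(22t+2)+2t(t+1)(3t-1).$$
Hence $n\le31t^3$, a contradiction.
\end{proof}

\begin{theorem}\label{excess}
Let $\PA$ be an $(n-1)$-supertransitive subfactor planar algebra of finite depth and index greater than $4$. If its excess is at most $t$, and in particular if its principal graph has at most $n+t$ distinct eigenvalues, then
$$n<600\,t^3 .$$
\end{theorem}

\begin{proof}
By Lemma \ref{arith}, $\mu$ satisfies the hypotheses of Proposition \ref{measures}.
\end{proof}

Examples \ref{depthn} and \ref{regular} give at once the following.

\begin{corollary}
Let $\PA$ be as in Theorem \ref{excess}. If its principal graph ends at distance $n$ from $*$, then $n<600$. If the graph is depth-regular and ends at distance $n-1+j$, then $n<600j^3$.
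\end{corollary}

The initial arm may also be repeated any number of times.

\begin{corollary}\label{arms}
Let $\Gamma$ be the principal graph of a finite depth subfactor of index greater than $4$. Suppose that $\Gamma$ consists of a vertex $o$, of $k\ge1$ paths with $\ell$ vertices each, and of a graph $\Gamma'$ which may be empty. Suppose that each path is joined to the rest of $\Gamma$ only by a single edge from one of its ends to $o$, and that $*$ is the free end of one of the paths. If $\Gamma'$ has $r$ distinct eigenvalues, then
$$\ell<600\,(r+1)^3 .$$
\end{corollary}

\begin{proof}
Let $\xi$ be the sum of the free ends of the $k$ paths, and let $\nu$ be the spectral measure of $\Delta$ at $\xi/\sqrt k$. Its moments are rational and its odd moments vanish. A walk of length at most $2\ell-1$ between free ends does not reach $o$, so the moments of these degrees are those of $\mu_\infty$.

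Consider the functions supported on the paths whose values at each distance from $o$ add up to zero. They form a $\Delta$-invariant subspace, on which the eigenvalues are of the form $2\cos(j\pi/(\ell+1))$. This subspace is orthogonal to $\xi$ and contains $*-\xi/k$. Hence $\nu\{\lambda\}=k\,\mu\{\lambda\}$ for all other values of $\lambda$. So $\nu$ is a measure of order $\ell$, and by Lemma \ref{arith} it satisfies the hypotheses of Proposition \ref{measures}.

It remains to bound its excess. Let $\Delta'$ be the adjacency matrix of $\Gamma'$ and $\eta$ the component of $\Delta o$ in $\Gamma'$. The $\ell$ sums of corresponding vertices of the paths, the vertex $o$, and the vectors $(\Delta')^j\eta$ for $j\ge0$ span a $\Delta$-invariant subspace. It contains $\xi$ and has dimension at most $\ell+1+r$. So the excess is at most $r+1$.
\end{proof}

Spoke graphs, in which every leg is a path attached to one central vertex, are the graphs associated with jellyfish relations \cite{BP}.

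\begin{corollary}\label{spokes}
Let the principal graph of a finite depth subfactor of index greater than $4$ be a spoke graph, with $*$ at the end of a leg of length $\ell$. Suppose that every other leg has length either $\ell$ or at most $j$. Then $\ell<600\big(1+j(j+1)/2\big)^3$, whatever the number of legs. If all the legs are equal then $\ell<600$.
\end{corollary}

\begin{proof}
A disjoint union of paths with at most $j$ vertices has at most $j(j+1)/2$ distinct eigenvalues.
\end{proof}

Notes.\\
(i) No attempt has been made to optimise the constant $600$. Most of it comes from Lemmas \ref{content} and \ref{height}.

\noindent(ii) The hypothesis on the index is necessary. The graphs $D_{2k}$ have $s=2$ and arbitrarily long arms.

\medskip
For a given small length the $d$-number condition can be solved exactly, and it is much more restrictive than the general bound suggests. We close with the first case beyond the $3^G$ subfactors.

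\begin{proposition}
If the spoke graph with $k\ge3$ legs of length $4$, based at the end of a leg, is a principal graph, then $k=12$.
\end{proposition}

\begin{proof}
Put $u=\delta^2-2$. The eigenvalue equation is $u^2=(k-1)u+1$, so $u$ is a quadratic irrational. There are $k$ even vertices of dimension $1$, $k$ of dimension $u+1$, and one of dimension $ku$. The sum $D$ of the squares of these dimensions is a formal codegree, and
$$D/k=(k^2+1)u+k+3 .$$
This algebraic integer has trace $(k+1)(k^2-2k+5)$ and norm $(2k+1)(k^2-2k+5)$. The ratio of its two conjugates is a unit only if the norm divides the square of the trace. Since $2k+1$ is prime to $k+1$, it must then divide $4(k^2-2k+5)=(2k+1)(2k-5)+25$. So $2k+1=25$.
\end{proof}

The surviving graph would have index $(15+5\sqrt5)/2$. We make no claim that it occurs.

\begin{thebibliography}{BMPS}

\bibitem[AD]{AD} F. Amoroso and R. Dvornicich, A lower bound for the height in abelian extensions, \emph{J. Number Theory} 80 (2000).

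\bibitem[AMP]{AMP} N. Afzaly, K. Morrison and D. Penneys, The classification of subfactors with index at most $5\frac14$, arXiv:1509.00038.

\bibitem[AY]{AY} M. Asaeda and S. Yasuda, On Haagerup's list of potential principal graphs of subfactors, \emph{Comm. Math. Phys.} 286 (2009).

\bibitem[BI]{BI} E. Bannai and T. Ito, On finite Moore graphs, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 20 (1973).

\bibitem[BMPS]{BMPS} S. Bigelow, S. Morrison, E. Peters and N. Snyder, Constructing the extended Haagerup planar algebra, \emph{Acta Math.} 209 (2012).

\bibitem[BP]{BP} S. Bigelow and D. Penneys, Principal graph stability and the jellyfish algorithm, \emph{Math. Ann.} 358 (2014).

\bibitem[BS]{BS} F. Beukers and C. J. Smyth, Cyclotomic points on curves, in \emph{Number theory for the millennium I}, A K Peters, 2002.

\bibitem[CG]{CG} F. Calegari and Z. Guo, Abelian spiders and real cyclotomic integers, \emph{Trans. Amer. Math. Soc.} 370 (2018).

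\bibitem[CMS]{CMS} F. Calegari, S. Morrison and N. Snyder, Cyclotomic integers, fusion categories, and subfactors, \emph{Comm. Math. Phys.} 303 (2011).

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).

\bibitem[FH]{FH} W. Feit and G. Higman, The nonexistence of certain generalized polygons, \emph{J. Algebra} 1 (1964).

\bibitem[I]{I} M. Izumi, The classification of $3^n$ subfactors and related fusion categories, \emph{Quantum Topol.} 9 (2018).

\bibitem[J1]{J1} V. F. R. Jones, Planar algebras, I, arXiv:math/9909027.

\bibitem[J2]{J2} V. F. R. Jones, Quadratic tangles in planar algebras, \emph{Duke Math. J.} 161 (2012), arXiv:1007.1158.

\bibitem[JMS]{JMS} V. F. R. Jones, S. Morrison and N. Snyder, The classification of subfactors of index at most $5$, \emph{Bull. Amer. Math. Soc.} 51 (2014).

\bibitem[MS]{MS} J. McKee and C. Smyth, Salem numbers, Pisot numbers, Mahler measure, and graphs, \emph{Experiment. Math.} 14 (2005).

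\bibitem[O1]{O1} V. Ostrik, On formal codegrees of fusion categories, \emph{Math. Res. Lett.} 16 (2009), arXiv:0810.3242.

\bibitem[O2]{O2} V. Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015), arXiv:1309.4822.

\bibitem[P]{P} D. Penneys, Chirality and principal graph obstructions, \emph{Adv. Math.} 273 (2015), arXiv:1307.5890.

\bibitem[PT]{PT} D. Penneys and J. Tener, Subfactors of index less than 5, part 4: vines, \emph{Internat. J. Math.} 23 (2012).

\end{thebibliography}

\end{document}
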